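# A short proof that a large and a small gKdV soliton survive their collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martel and Merle proved that, for generalized KdV equations with a general nonlinearity, a large stable soliton and a small soliton survive their collision up to a small defect. We give a simpler proof. The collision is controlled by one exact energy identity and four scalar linear equations, whose form is the same for all nonlinearities. The proof also removes the loss $c_2^{-1/100}$ from the bound on the defect.

## 1. Introduction

Consider
$$u_t+(u_{xx}+f(u))_x=0,\qquad (t,x)\in\mathbb R^2, \tag{1.1}$$
where $p\in\{2,3,4\}$, $f\in C^{p+4}$, and $f(s)=s^p+o(s^p)$ as $s\to0$. Put
$$q=\frac1{p-1},\qquad F(s)=\int_0^sf,\qquad E(u)=\int\Big(\tfrac12u_x^2-F(u)\Big).$$

A soliton is a solution $Q_c(x-ct)$, where $Q_c\in H^1$ is even and $Q_c''+f(Q_c)=cQ_c$. Let $(0,c_*)$ be the maximal interval of this form on which a positive $Q_c$ exists. When $p=3$ there is also a branch of small negative solitons. On either branch we write $m(c)=\int Q_c^2$.

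**Theorem.** *Let $0<c_1<c_*$, with $Q_{c_1}>0$ and $m'(c_1)>0$. There are $c_0,K>0$, depending only on $f$ and $c_1$, with the following property. Let $0<c_2<c_0$, and let $Q_{c_2}$ be positive, or of either sign if $p=3$. Let $u$ be the solution of (1.1) such that*
$$\lim_{t\to-\infty}\|u(t)-Q_{c_1}(\cdot-c_1t)-Q_{c_2}(\cdot-c_2t)\|_{H^1}=0. \tag{1.2}$$
*Then there are $c_1^+>c_2^+>0$ and functions $\rho_1,\rho_2$, of class $C^1$ for large $t$, such that*
$$w^+(t)=u(t)-Q_{c_1^+}(\cdot-\rho_1(t))-Q_{c_2^+}(\cdot-\rho_2(t))$$
*satisfies*
$$\sup_{t\in\mathbb R}\|w^+(t)\|_{H^1}\le Kc_2^{q},\qquad \limsup_{t\to+\infty}\|w^+(t)\|_{H^1}\le Kc_2^{2q-\frac14}, \tag{1.3}$$
$$\lim_{t\to+\infty}\|w^+(t)\|_{H^1(x>c_2t/10)}=0,\qquad \lim_{t\to+\infty}\rho_j'(t)=c_j^+\quad(j=1,2). \tag{1.4}$$
*The limits $E^+=\lim_{t\to+\infty}E(w^+)$ and $M^+=\lim_{t\to+\infty}\int(w^+)^2$ exist, and*
$$\tfrac12\limsup_{t\to+\infty}\int\big((w_x^+)^2+c_2(w^+)^2\big)\le 2E^++c_2M^+\le\liminf_{t\to+\infty}\int\big((w^+_x)^2+2c_2(w^+)^2\big), \tag{1.5}$$
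$$K^{-1}(2E^++c_2M^+)\le \frac{c_1^+}{c_1}-1\le K(2E^++c_2M^+), \tag{1.6}$$
$$K^{-1}(2E^++c_1M^+)\le c_2^{2q-\frac12}\Big(1-\frac{c_2^+}{c_2}\Big)\le K(2E^++c_1M^+). \tag{1.7}$$

### Previous results

This is the main theorem of Martel and Merle [MM09, Theorem 1.1], where the second exponent in (1.3) is $2q-\frac14-\frac1{100}$. The exponent $2q-\frac14$ was known for $f=u^4$ [MM11], and for a class of nonlinearities when $c_1$ is also small (Muñoz [Mu]). Both of those papers also prove inelasticity. We do not treat the symmetric solutions of [MM09, Theorems 1.2 and 1.3].

In the arXiv version of [MM09], the factor $c_2^{2q-1/2}$ of (1.7) is printed on the outer terms. This is a misprint, since the computation given there yields (1.7). The printed lower bound follows from (1.7). The printed upper bound, with $K$ independent of $c_2$, would force $2E^++c_1M^+=0$ for small $c_2$, which is false for $f=u^4$ by [MM11].

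The proof in [MM09] uses a nonlinear change of the space variable and $2p+2$ correction profiles. These solve $p+1$ coupled third-order systems, treated by induction after a solvability theory for data of polynomial growth. The error is controlled by a weighted energy. Several of the computations are taken from [MM11]. The later papers [Mu, MMM] follow the same scheme, and I know of no simpler proof.

### What is new

1. **The error is measured in the integrated equation.** An exact identity shows that the residual itself does not accumulate in time. Only its time derivative and the drift of the mass do (Lemma 1). A second-order expansion is therefore enough for every $p$.
2. **The ansatz is the derivative of a two-scale potential.** This reduces the construction to four scalar Schrödinger equations. Conservation of mass fixes the speed corrections and gives the only solvability condition (Proposition 2).
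3. **The same lemma controls the solution before the collision,** with constants uniform in $c_2$.

The division into three time regions, the expansion in products of slow and fast functions, and the final computation with conservation laws are due to Martel and Merle. Adding a term linear in the error to the energy is an idea used in other regimes by Martel and Nguyen [MN] and by Pilod and Valet [PV]. The link between solvability conditions and conservation laws is familiar from the formal theory of slowly varying solitary waves [G].

## 2. Notation and quoted results

Replacing $u$ by $c_1^{-q}u(c_1^{-3/2}t,c_1^{-1/2}x)$ and $f(s)$ by $c_1^{-pq}f(c_1^qs)$, we may assume $c_1=1$. Write $c=c_2$, $Q=Q_1$ and $R=Q_c$. Throughout, $c$ is sufficiently small. The constants $C$, and those implied by $\lesssim$, $\asymp$ and $O$, are independent of $c$. We use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and pairing of $L^2$.

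The height and inverse width of $R$ are of order $\varepsilon=c^q$ and $\kappa=c^{1/2}$. They satisfy
$$\kappa^2=\varepsilon^{p-1}\le\varepsilon\le\kappa^{2/3}.$$
We also set
$$X=\kappa^{-1-\frac1{50}},\qquad \delta=\varepsilon^2\kappa^{2/3},\qquad \nu=\varepsilon^2\kappa^{1/2}=c^{2q+\frac14}.$$
Here $X$ is the distance between the solitons at the two ends of the collision, $\delta$ bounds the residual, and $\nu$ is the accuracy we aim for. Note that $e^{-\kappa X}$ is smaller than any power of $c$.

We quote four results. All four are also external inputs of [MM09], and none of them describes a collision.

**(A) Cauchy theory** ([KPV]; see [MM08a, Remark 3] for general $f$). Equation (1.1) is locally well posed in $H^1$. Solutions conserve $\|u\|^2$ and $E(u)$, and continue as long as their $H^1$ norm stays bounded.

We use the standard consequence that the flow is weakly continuous. If solutions $u_n$ are bounded in $C(I;H^1)$, with $I$ a compact interval, and converge weakly at one time, then they converge weakly at every time of $I$ to a solution. Indeed, the local theory bounds $\partial_xu_n$ in $L^4_tL^\infty_x$, and distributional solutions in $L^\infty_tH^1\cap L^4_tW^{1,\infty}$ are unique by the $L^2$ estimate for a difference.

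**(B) One soliton** [BL, W85, W86]. The function $Q$ and its derivatives are $O(e^{-|y|})$. The operator $\mathcal L=-\partial_y^2+1-f'(Q)$ is Fredholm, with kernel $\mathbb RQ'$. The even function $\Lambda=\partial_cQ_c|_{c=1}$ satisfies $\mathcal L\Lambda=-Q$ and $\langle\Lambda,Q\rangle=\frac12m'(1)>0$. Moreover,
$$\langle\mathcal Lz,z\rangle\ge C^{-1}\|z\|_{H^1}^2-C\langle z,Q\rangle^2\qquad\text{if }\langle z,Q'\rangle=0. \tag{2.1}$$

For the small soliton, $R(x)=\pm\varepsilon\hat R(\kappa x)$, where $\hat R''-\hat R+\hat R^pg(\pm\varepsilon\hat R)=0$ and $g(s)=f(s)/s^p$ is $C^4$. By the implicit function theorem, $\hat R\in H^2$ is a $C^1$ function of $\varepsilon$ up to $\varepsilon=0$. By its equation, it decays like $e^{-|x|}$ uniformly in $\varepsilon$. Hence
$$|R^{(k)}(x)|\lesssim\varepsilon\kappa^ke^{-\kappa|x|}\quad(0\le k\le6),\qquad \|c\,\partial_cQ_c\|_{H^1}\lesssim\varepsilon\kappa^{-1/2},\qquad m'(c)\asymp c^{2q-\frac32}. \tag{2.2}$$
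In particular $\|R\|_{H^2}\lesssim\kappa^{1/6}$.

**(C) The incoming solution** [Ma, Theorem 1 and Remark 2]. Exactly one $H^1$ solution satisfies (1.2).

**(D) Solitons that have already separated** [MM08b, Proposition 2]. Let $\frac14\le\omega\le1$ and $\frac12X\le X_0\le\frac32X$. Suppose that a solution satisfies, for some $t_1$ and $a$,
$$\|u(t_1,\cdot+a)-Q-R(\cdot+X_0)\|_{H^1}\le c^{\omega+q+\frac14}.$$
Then there are $c_1^+,c_2^+>0$ and $\rho_1,\rho_2\in C^1([t_1,\infty))$, with $\rho_1'-\rho_2'\ge\frac12$, such that
$$\sup_{t\ge t_1}\|u(t)-Q(\cdot-\rho_1)-R(\cdot-\rho_2)\|_{H^1}\lesssim c^{\omega+q-\frac14},$$
$$|c_1^+-1|\lesssim c^{\omega+q+\frac14},\qquad |c_2^+/c-1|\lesssim c^\omega,$$
$$\lim_{t\to+\infty}\|u(t)-Q_{c_1^+}(\cdot-\rho_1)-Q_{c_2^+}(\cdot-\rho_2)\|_{H^1(x>ct/10)}=0.$$
The constants do not depend on $\omega$. The source has $a=0$; for general $a$, apply it to $u(t+10a/c,x+a)$.

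For $p=3$ we use (C) and (D) for either sign of $R$, exactly as [MM09] does. The sources write out the positive case. Near a negative soliton their arguments apply with $-f(-\cdot)$ in place of $f$ (cf. [MM08a, Remark 1]). Nothing proved below depends on the sign.

## 3. The energy lemma

Let
$$H_\lambda(v)=E(v)+\tfrac\lambda2\|v\|^2,\qquad H_\lambda'(v)=-v_{yy}+\lambda v-f(v).$$
In a frame moving with speed $\lambda(t)$, equation (1.1) reads $v_t=\partial_yH'_\lambda(v)$. We consider approximate solutions satisfying
$$v_t=\partial_y\big(H_\lambda'(v)+\Sigma\big). \tag{3.1}$$

**Lemma 1.** *There are $K_0,\eta>0$, depending only on $f$, with the following property. Let $I=[t_0,t_1]$, and let $v\in C^1(I;H^2)$, $\Sigma\in C^1(I;L^2)$ and $\lambda\in C^1(I)$ satisfy (3.1). Suppose that a positive function $d\in C^1(I)$ satisfies*

- *(i) $\|v-Q\|_{H^2}+|\lambda-1|+d\le\eta$;*
- *(ii) $\|\Sigma\|\le d$ and $\|\Sigma_t\|+|\langle v_t,v\rangle|\le\dot d$;*
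- *(iii) $\|v_t\|+|\dot\lambda|\le\eta\,\dot d/d$.*

*Let $u$ solve (1.1), with $\|u(t_0,\cdot+a)-v(t_0)\|_{H^1}\le d(t_0)$ for some $a$. Then $u$ exists on $I$, and there is $\rho\in C^1(I)$ such that $|\rho(t_0)-a|\le Cd(t_0)$ and*
$$\|u(t,\cdot+\rho(t))-v(t)\|_{H^1}\le K_0d(t),\qquad |\dot\rho-\lambda|\le CK_0d\qquad\text{on }I.$$

*Proof.* Take $K_0$ large and $\eta=K_0^{-3}$. Constants in this proof are independent of $K_0$.

By the implicit function theorem, choose $\rho(t)$ so that
$$U=u(t,\cdot+\rho(t)),\qquad z=U-v$$
satisfy $\langle z,Q'\rangle=0$. Initially $|\rho-a|+\|z\|_{H^1}\le Cd$. Both $u$ and the $C^1$ function $\rho$ continue as long as $\|z\|_{H^1}\le K_0d$. We assume this bound and improve it.

Put
$$\sigma=\dot\rho-\lambda,\qquad L=-\partial_y^2+\lambda-f'(v),\qquad N=f(v+z)-f(v)-f'(v)z.$$
Then $\|N\|\le C\|z\|_{H^1}^2$ and
$$z_t=\partial_y(Lz-N-\Sigma+\sigma U).$$
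Pairing with $Q'$ gives $|\sigma|\le C(\|z\|_{H^1}+\|\Sigma\|)\le CK_0d$.

Let $P=H'_\lambda(v)+\Sigma$, so that $P_y=v_t$, and define
$$\mathcal F=H_\lambda(U)-H_\lambda(v)-\langle P,z\rangle.$$
By Taylor's formula, (i) and (ii),
$$\mathcal F=\tfrac12\langle\mathcal Lz,z\rangle-\langle\Sigma,z\rangle+O\big((\eta+\|z\|_{H^1})\|z\|^2\big)=\tfrac12\langle\mathcal Lz,z\rangle+O(K_0d^2). \tag{3.2}$$

The conservation laws for $u$, the identity $\langle P,v_t\rangle=0$, and the equation for $z$ give, respectively,
$$\begin{aligned}
\tfrac d{dt}H_\lambda(U)&=\tfrac12\dot\lambda\|U\|^2,\\
\tfrac d{dt}H_\lambda(v)&=\tfrac12\dot\lambda\|v\|^2-\langle\Sigma,v_t\rangle,\\
\tfrac d{dt}\langle P,z\rangle&=\langle Lv_t+\dot\lambda v+\Sigma_t,z\rangle-\langle v_t,Lz-N-\Sigma+\sigma U\rangle.
\end{aligned}$$
No regularization is needed, since $P\in C^1(L^2)\cap C(H^3)$ and $z\in C(H^1)\cap C^1(H^{-2})$. Subtracting, we obtain the exact identity
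$$\boxed{\ \dot{\mathcal F}=\tfrac12\dot\lambda\|z\|^2-\langle v_t,N\rangle+\sigma\langle v_t,z\rangle-\langle\Sigma_t,z\rangle+\sigma\langle v_t,v\rangle.\ }$$

The first three terms are $O(\eta K_0^2d\dot d)$ by (iii). The last two are $O(K_0d\dot d)$ by (ii). Since $d$ is nondecreasing, integration and (3.2) give
$$\langle\mathcal Lz,z\rangle\le CK_0d^2.$$

The quantity $\|U\|^2-\|v\|^2$ is initially $O(d)$, and its derivative is at most $2\dot d$ in absolute value. So it remains $O(d)$. It equals $2\langle z,Q\rangle+2\langle z,v-Q\rangle+\|z\|^2$, and therefore $|\langle z,Q\rangle|\le Cd$.

Now (2.1) gives $\|z\|_{H^1}^2\le CK_0d^2$. This is at most $\frac14K_0^2d^2$ for $K_0$ large, which closes the bootstrap. ∎

## 4. The approximate solution

**Proposition 2.** *There is $b\in\mathbb R$, independent of $c$, with the following property. Given $t_-$, there are $t_+\in(t_-,t_-+3X]$, a function $s(t)$, and a solution $(v,\Sigma,\lambda)$ of (3.1) on $[t_-,t_+]$, with the regularity required in Lemma 1, such that*
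$$\|v-Q-R(\cdot+s)\|_{H^2}+|\lambda-1|\lesssim\varepsilon,\qquad \|v_t\|+|\dot\lambda|\lesssim\varepsilon\kappa^{1/2}, \tag{4.1}$$
$$\|\Sigma\|\lesssim\delta,\qquad \|\Sigma_t\|+|\langle v_t,v\rangle|\lesssim\kappa\delta, \tag{4.2}$$
$$\|v(t_\pm)-Q-R(\cdot\pm(X-b))\|_{H^1}\lesssim\nu. \tag{4.3}$$

*Proof.* **Step 1: the ansatz.** We use two variables: $y$, centred on the large soliton, and $\xi$, centred on the small one. They are treated as independent, and then restricted to $\xi=y+s(t)$.

Let $\mathcal Y$ be the space of continuous functions that are $O(e^{-|y|/2})$. Put
$$(r_1,r_2,r_3,r_4)=(R,\,R',\,R^2,\,R'')$$
and
$$v_1=Q(y)+\sum_{j=1}^4r_j(\xi)A_j(y),\qquad v_2=R(\xi)+\sum_{j=1}^4r_j'(\xi)B_j(y),\qquad v=v_1+v_2.$$
Here $A_j,A_j',A_j''\in\mathcal Y$ and $B_j'=A_j$, so that $B_j$ is bounded. Define the speed and the relative position by
$$\lambda=1+\sum_{j=1}^4a_jr_j(s),\qquad \dot s=\lambda-c,\qquad s(t_-)=-X,$$
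with $a_2=0$. The profiles and the other $a_j$ are independent of $c$ and will be chosen in Step 4.

Let $t_+$ be the time at which $s=X$. Since $\dot s=1+O(\varepsilon)$, we have $t_+-t_-\le3X$. The required regularity and (4.1) follow directly from (2.2).

The point of the ansatz is the relation
$$\partial_\xi v_1=\partial_yv_2, \tag{4.4}$$
which says that $v_1$ and $v_2$ are the two partial derivatives of one potential. On $\xi=y+s(t)$, the space derivative is $D=\partial_\xi+\partial_y$ and the time derivative is $\dot s\,\partial_\xi$. By (4.4),
$$v_t=(\lambda-c)Dv_2.$$
Thus (3.1) holds with
$$\Sigma=D^2v+f(v)-\lambda v_1-cv_2. \tag{4.5}$$
Using (4.4) again, $\Sigma=\Sigma_1+\Sigma_2$, where
$$\Sigma_1=(\partial_y^2+3\partial_\xi\partial_y+3\partial_\xi^2-\lambda)v_1+f(v_1+v_2)-f(v_2),$$
$$\Sigma_2=\partial_\xi^2v_2-cv_2+f(v_2).$$
We regard $\lambda$ as a function of $s=\xi-y$. Then $\Sigma$ is a function of $(\xi,y)$, and $\Sigma_t=\dot s\,\partial_\xi\Sigma$.

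**Step 2: the residual.** The operator $\partial_\xi^2-c+f'(R)$ annihilates $R'(\xi)B_1(y)$. Together with the equation for $R$, this gives
$$\Sigma_2=\big(\partial_\xi^2-c+f'(R)\big)\sum_{j=2}^4r_j'B_j+\big[f(v_2)-f(R)-f'(R)(v_2-R)\big].$$
Since $f'(R)=O(\kappa^2)$, the first term has size $\kappa^2(\varepsilon\kappa^2+\varepsilon^2\kappa)$. The second has size $(\varepsilon\kappa)^2$. A $\xi$-derivative gains a factor $\kappa$, so
$$|\Sigma_2|+\kappa^{-1}|\partial_\xi\Sigma_2|\lesssim\varepsilon^2\kappa^2e^{-\kappa|\xi|}. \tag{4.6}$$
The right side has $L^2$ norm $\varepsilon^2\kappa^{3/2}\le\delta$.

For $\Sigma_1$, write $\mathcal O(\alpha)$ for any function $\phi(\xi,y)$ such that
$$|\phi|+\kappa^{-1}|\partial_\xi\phi|\lesssim\alpha\,e^{-|y|/4}.$$
Each factor $R$ contributes $\varepsilon$, and each $\xi$-derivative contributes $\kappa$. As $\varepsilon^3,\ \varepsilon^2\kappa,\ \varepsilon\kappa^3\le\delta$, only the monomials $1,r_1,\dots,r_4$ need to be kept. Taylor's formula gives, modulo $\mathcal O(\delta)$,
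$$\begin{aligned}
(3\partial_\xi\partial_y+3\partial_\xi^2)v_1&\equiv3R'A_1'+3R''(A_2'+A_1),\\
(\lambda-1)v_1&\equiv\big[a_1(R-yR'+\tfrac12y^2R'')+a_3R^2+a_4R''\big]Q+a_1R^2A_1,\\
f(v_1+v_2)-f(v_2)&\equiv f(Q)+f'(Q)(v_1-Q+R+R'B_1+R''B_2)\\
&\qquad+\tfrac12R^2\big[f''(Q)(1+A_1)^2-f''(0)\big].
\end{aligned}$$
In the last expansion, the cubic Taylor remainder is
$$\tfrac12\int_0^1(1-\theta)^2\Big[f'''\big(Q+\theta(v-Q)\big)(v-Q)^3-f'''(\theta v_2)v_2^3\Big]d\theta.$$
It is $\mathcal O(\varepsilon^3)$, including the decay in $y$, because $f\in C^5$, $Q\in\mathcal Y$, and $v-Q=v_2+\mathcal O(\varepsilon)$.

Collecting terms and using $Q''-Q+f(Q)=0$, we find
$$\Sigma_1=\sum_{j=1}^4r_j(\xi)\,\big(G_j-\mathcal LA_j-a_jQ\big)(y)+\mathcal O(\delta), \tag{4.7}$$
where
$$\begin{aligned}
G_1&=f'(Q),\\
G_2&=3A_1'+a_1yQ+f'(Q)B_1,\\
G_3&=\tfrac12f''(Q)(1+A_1)^2-\tfrac12f''(0)-a_1A_1,\\
G_4&=3A_2'+3A_1-\tfrac12a_1y^2Q+f'(Q)B_2.
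\end{aligned}$$
All four functions belong to $\mathcal Y$.

**Step 3: the drift of the mass.** Since $\int v_2\,Dv_2\,dy=0$, we have $\langle v_t,v\rangle=\dot s\int v_1\,Dv_2\,dy$. The same counting gives
$$\begin{aligned}
v_1Dv_2={}&Q\big[R'(1+A_1)+R''(A_2+B_1)+2RR'A_3+R'''(A_4+B_2)\big]\\
&+RR'A_1(1+A_1)+\mathcal O(\kappa\delta).
\end{aligned}$$
Expand the functions of $\xi=s+y$ about $s$, and integrate in $y$. This gives
$$\int v_1Dv_2\,dy=\big(\mu_1R'+\mu_2R''+\mu_3RR'+\mu_4R'''\big)(s)+O(\kappa\delta), \tag{4.8}$$
where
$$\begin{aligned}
\mu_1&=\langle Q,1+A_1\rangle,\\
\mu_2&=\langle Q,A_2+B_1+y(1+A_1)\rangle,\\
\mu_3&=2\langle Q,A_3\rangle+\langle A_1,1+A_1\rangle,\\
\mu_4&=\langle Q,A_4+B_2+y(A_2+B_1)+\tfrac12y^2(1+A_1)\rangle.
\end{aligned}$$

By (4.6)–(4.8), the estimate (4.2) follows once
$$\mathcal LA_j+a_jQ=G_j,\qquad\mu_j=0\qquad(j=1,\dots,4). \tag{4.9}$$

**Step 4: solving (4.9).** Let $G\in\mathcal Y$. Any $H^2$ solution of $\mathcal LA+aQ=G$ satisfies $A,A',A''\in\mathcal Y$, because $A$ is bounded and
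$$A=\tfrac12e^{-|\cdot|}*\big(G-aQ+f'(Q)A\big).$$
If $G$ is even, then $A=\mathcal L^{-1}G+a\Lambda$ is an even solution for every $a$. Since $\langle\Lambda,Q\rangle\ne0$, *we can prescribe $\langle A,Q\rangle$ by choosing $a$.*

For $j=1$, the function $G_1$ is even. Choose $a_1$ and an even $A_1$ in this way, with $\mu_1=0$. Let $B_1$ be the odd primitive of $A_1$, and put $b=B_1(+\infty)$.

For $j=2$, the function $G_2$ is odd, and we must check that $\langle G_2,Q'\rangle=0$. Integrate by parts and use $f(Q)=Q-Q''$ and $\mathcal L(yQ')=-2Q''$:
$$\begin{aligned}
\langle G_2,Q'\rangle&=-\langle A_1,2Q''+Q\rangle+a_1\langle Q,yQ'\rangle\\
&=\langle\mathcal LA_1+a_1Q,\,yQ'\rangle-\langle A_1,Q\rangle\\
&=-\textstyle\int f(Q)-\langle A_1,Q\rangle=-\mu_1=0.
\end{aligned}$$
So there is an odd solution $A_2$, and $\mu_2=0$ by parity. The primitives of $A_2$ are even. Let $B_2$ be the one with $B_2(\pm\infty)=b^2/2$.

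For $j=3,4$, the function $G_j$ is now known and even. Choose $a_j$ and an even $A_j$ with $\mu_j=0$, and let $B_j$ be the odd primitive of $A_j$. This proves (4.9), and hence (4.2).

**Step 5: the end states.** At $t=t_\pm$ we have $s=\pm X$, so the functions of $\xi$ are concentrated near $y=\mp X$. By (2.2), replacing $A_j$ by $0$ and $B_j$ by $B_j(\mp\infty)$ changes $v$ by $O(e^{-\kappa X})$ in $H^1$. Also,
$$\|(R^2)'\|_{H^1}+\|R'''\|_{H^1}\lesssim\varepsilon^2\kappa^{1/2}+\varepsilon\kappa^{5/2}\lesssim\nu.$$
Therefore
$$v(t_\pm)-Q=\big(R\mp bR'+\tfrac12b^2R''\big)(\cdot\pm X)+O_{H^1}(\nu)=R(\cdot\pm X\mp b)+O_{H^1}(\nu),$$
which is (4.3). ∎

As a check, for $f=u^2$ one finds $a_1=\frac23$, $A_1=-\frac43\Lambda$ and $b=-2$. The small soliton is displaced by $2b=-4$. This is the limit as $c\to0$ of the exact KdV shift $\frac2\kappa\log\frac{1-\kappa}{1+\kappa}$.

## 5. Proof of the theorem

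Define $t_-$ by $(1-c)t_-=-(X-b)$.

### Before the collision

For $t\le t_-$, use the ansatz without corrections:
$$v=Q+R(\cdot+s),\qquad \lambda=1,\qquad s=(1-c)t.$$
By (4.5), $\Sigma=f(Q+R)-f(Q)-f(R)$, with $R$ evaluated at $y+s$. Thus $|\Sigma|\lesssim Q|R|$, $|\Sigma_t|\lesssim Q|R'|$, and $\langle v_t,v\rangle=\dot s\langle Q,R'\rangle$. With $d=e^{\kappa s}$, (2.2) gives
$$\|\Sigma\|\lesssim\varepsilon d,\qquad\|\Sigma_t\|+|\langle v_t,v\rangle|\lesssim\varepsilon\kappa d,\qquad\|v_t\|\lesssim\kappa^{7/6}.$$
Since $\dot d/d=(1-c)\kappa$, the hypotheses of Lemma 1 hold on $[-n,t_-]$ for every large $n$.

Let $u_n$ be the solution equal to $Q(\cdot-t)+R(\cdot-ct)$ at $t=-n$. Apply Lemma 1 to $u_n$. Integrating the bound on $\dot\rho-1$ gives $|\rho(t)-t|\lesssim d(t)/\kappa$. Hence
$$\|u_n(t)-Q(\cdot-t)-R(\cdot-ct)\|_{H^1}\lesssim\kappa^{-1}e^{\kappa(1-c)t},\qquad -n\le t\le t_-. \tag{5.1}$$

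As in [Ma], we pass to the limit along a subsequence for which $u_n(t_-)$ converges weakly. By (A), the limit is a solution satisfying (5.1) for all $t\le t_-$. By (C), this solution is $u$.

### Through the collision

Now let $v$ be given by Proposition 2. By (5.1) and (4.3),
$$\|u(t_-,\cdot+t_-)-v(t_-)\|_{H^1}\le C_1\nu$$
for some constant $C_1\ge1$. On $[t_-,t_+]$ take
$$d(t)=C_1\nu\Big(1+\frac{t-t_-}X\Big).$$
Then $\nu\le d\le4C_1\nu$, $\dot d\ge\nu/X$ and $\dot d/d\ge1/(4X)$. The hypotheses of Lemma 1 follow from (4.1) and (4.2), because the three quantities
$$\frac\delta\nu=\kappa^{\frac16},\qquad \frac{\kappa\delta X}\nu=\kappa^{\frac16-\frac1{50}},\qquad \varepsilon\kappa^{1/2}X\le\kappa^{\frac16-\frac1{50}}$$
tend to $0$ with $c$. We conclude that
$$\|u(t,\cdot+\rho(t))-v(t)\|_{H^1}\lesssim\nu,\qquad t_-\le t\le t_+. \tag{5.2}$$

### After the collision

By (5.2) and (4.3), statement (D) applies with $t_1=t_+$, $X_0=X-b$ and $c^\omega=C\varepsilon$, for some $C\ge1$. Since $\frac13\le q\le1$, we have $\frac14\le\omega\le1$ for small $c$. We obtain $c_j^+$ and $\rho_j$ for which the first limit in (1.4) holds, and
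$$\sup_{t\ge t_+}\|u(t)-Q(\cdot-\rho_1)-R(\cdot-\rho_2)\|_{H^1}\lesssim c^{2q-\frac14}=\varepsilon^2\kappa^{-1/2}\le\varepsilon\kappa^{1/6}, \tag{5.3}$$
$$|c_1^+-1|\lesssim\nu,\qquad|c_2^+/c-1|\lesssim\varepsilon. \tag{5.4}$$
By (2.2) and (5.4),
$$\|Q_{c_1^+}-Q\|_{H^1}+\|Q_{c_2^+}-R\|_{H^1}\lesssim c^{2q-\frac14}. \tag{5.5}$$

Set $(\rho_1,\rho_2)=(t,ct)$ for $t<t_-$, and $(\rho_1,\rho_2)=(\rho,\rho-s)$ for $t_-\le t<t_+$. Both bounds in (1.3) now follow from (5.1)–(5.3), (4.1) and (5.5).

### The limiting velocities

We adjust $\rho_j$ slightly for large $t$. Let $S=Q$ if $j=1$, and $S=R$ if $j=2$. By (5.3), $u(t,\cdot+\rho_j)$ is the sum of $S$, an error of size $O(\kappa^{1/6}\|S\|_\infty)$ in $L^\infty$, and the other soliton. The other soliton escapes to infinity, so its contribution to the integrals below tends to $0$ as $t\to+\infty$. For $j=2$, the estimates below are uniform in $c$ after rescaling $R$ to $\hat R$.

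Fix a small $\theta>0$. For large $t$, the function
$$h\mapsto\langle u(t,\cdot+\rho_j+h),S'\rangle$$
has derivative at least $\frac12\|S'\|^2$ on $|h|\le\theta c_j^{-1/2}$, and changes sign there. Let $h_j(t)$ be its zero. Put $\tilde\rho_j=\rho_j+h_j$ and $U=u(t,\cdot+\tilde\rho_j)$. Then $\tilde\rho_j$ is $C^1$, and differentiating $\langle U,S'\rangle=0$ gives
$$\tilde\rho_j'=\frac{\langle U,S^{(4)}\rangle+\langle f(U),S''\rangle}{\langle U,S''\rangle}. \tag{5.6}$$

The right side equals $\gamma$ when $U=Q_\gamma$. Since $U$ is close to $S$ in the sense just described, $\tilde\rho_j'\ge c_j/2$ for large $t$. Hence $\rho_j-ct/10\to+\infty$.

The first limit in (1.4) now shows that $u(t,\cdot+\rho_j)\to Q_{c_j^+}$, boundedly and locally uniformly. This limit is even, so $h_j\to0$. Then (5.6) gives $\tilde\rho_j'\to c_j^+$.

Replacing $\rho_j$ by $\tilde\rho_j$ for sufficiently large $t$ preserves the previous estimates and completes the proof of (1.4).

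### Mass and energy of the defect

Write $w=w^+$. It is bounded in $H^1$ and tends to $0$ in $H^1(x>ct/10)$. The two solitons move apart and tend to $0$ in $H^1(x<ct/10)$. So all cross terms in the mass and energy of $u$ vanish as $t\to+\infty$. By conservation and (1.2), the limits $M^+$ and $E^+$ exist, and
$$M^+=m(1)+m(c)-m(c_1^+)-m(c_2^+),$$
$$E^+=E(Q)+E(R)-E(Q_{c_1^+})-E(Q_{c_2^+}).$$

For large $t$, (1.3) gives $\|w\|_\infty\lesssim\varepsilon\kappa^{1/6}$. Therefore
$$2|F(w)|\le C(\varepsilon\kappa^{1/6})^{p-1}w^2\le\tfrac c4w^2.$$
This proves (1.5), and also
$$2E^++\tfrac c4M^+\ge0. \tag{5.7}$$

Put $\Delta_1=m(c_1^+)-m(1)$ and $\Delta_2=m(c)-m(c_2^+)$. The soliton equation gives $2\frac d{d\gamma}E(Q_\gamma)=-\gamma m'(\gamma)$, and $m'>0$ between $c_j$ and $c_j^+$. By the mean value theorem, there are $\bar c_j$ between $c_j$ and $c_j^+$ such that
$$M^+=\Delta_2-\Delta_1,\qquad 2E^+=\bar c_1\Delta_1-\bar c_2\Delta_2.$$
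Equivalently,
$$(\bar c_1-\bar c_2)\Delta_1=2E^++\bar c_2M^+,\qquad(\bar c_1-\bar c_2)\Delta_2=2E^++\bar c_1M^+.$$

By (5.4), $\bar c_j/c_j=1+O(\varepsilon)$. Together with (5.7) and $M^+\ge0$, this gives
$$\Delta_1\asymp2E^++cM^+,\qquad\Delta_2\asymp2E^++M^+.$$
Finally, $m'(1)>0$ and (2.2) give $\Delta_1\asymp c_1^+-1$ and $\Delta_2\asymp c^{2q-\frac12}(1-c_2^+/c)$. This proves (1.6) and (1.7), and completes the proof of the theorem. ∎
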